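\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ch}{\mathbf{v}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\agl}{\mathrm{AGL}}
\DeclareMathOperator{\PG}{PG}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Short proofs for Cameron-Liebler sets in 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Cameron-Liebler set in a permutation group is a subset whose indicator function lies in the span of the indicator functions of the cosets of point stabilizers. D'haeseleer, Meagher and Pantangi constructed non-canonical examples in the 2-transitive groups of affine type and in $\psl(2,q)$, $q$ odd. We give short proofs of their theorems, without representation theory or tables of cases. For $\psl(2,q)$, the Cameron-Liebler property follows from multiplying out two binomials.
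\end{abstract}

\section{Introduction}

\subsection{Background on Cameron-Liebler sets}

Cameron and Liebler~\cite{CL} studied the sets of lines of $\PG(3,q)$ whose characteristic vector is a linear combination of those of the point-pencils. An infinite family of non-trivial examples was found by Bruen and Drudge~\cite{BD}. Further families come from \textsl{switching}, in which part of a known example is exchanged for another set of the same size; see Gavrilyuk, Matkin and Penttila~\cite{GMP} and Cossidente and Pavese~\cite{CP}. The notion makes sense in many other structures, where it is often called a Boolean degree one function~\cite{FI}. For a survey, see~\cite{Ihringer}.

\subsection{CL sets in permutation groups}

Let $G$ be a transitive permutation group on a finite set $\Omega$, and write $\ch_C$ for the indicator function of $C\subseteq G$. The \textsl{stars} are the sets $G_{a\to b}=\{g\in G : g(a)=b\}$, and $\ch_{a,b}$ is the indicator function of $G_{a\to b}$.

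\begin{mydef}
A function on $G$ has \textsl{degree one} if it lies in the span of the $\ch_{a,b}$. A set $C\subseteq G$ is a \textsl{Cameron-Liebler set}, or \textsl{CL set}, if $\ch_C$ has degree one. Its \textsl{parameter} is $|C||\Omega|/|G|$. It is \textsl{canonical} if it is a disjoint union of stars.
\end{mydef}

In particular, a non-empty CL set that contains no star is non-canonical.

Ellis, Friedgut and Pilpel~\cite{EFP} proved that all CL sets of $\sym(n)$ are canonical. Palmarin~\cite{Palmarin} found non-canonical ones in some small groups by computer. D'haeseleer, Meagher and Pantangi~\cite{DMP} then gave two main constructions for 2-transitive groups. We reprove both, for the same sets and in the same generality. We know of no earlier proofs other than those in~\cite{DMP}.

The first construction~\cite[Theorem 5.1]{DMP} is a non-canonical CL set of parameter $q^{n-1}$ in a 2-transitive group of affine transformations of $\F_q^n$. Its proof uses the ideals of the group algebra, a switching criterion in terms of characters, and the evaluation of character sums over cosets. An expansion in stars is also stated, without proof, in~\cite[Remark 5.7]{DMP}. In Theorem~\ref{thm:affine} we rearrange that expansion into an evident fact about parallel hyperplanes, and we exclude stars by a union bound. We need neither the order of a hyperplane stabilizer nor transitivity on hyperplanes. The statement in~\cite{DMP} requires one small correction: for $q^n=4$ the set is canonical.

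The second construction~\cite[Theorem 7.3]{DMP} is a CL set of parameter $(q-1)/2$ in $\psl(2,q)$, for odd $q$. Its proof consists of two six-term identities, one for each class of $q$ modulo $4$, and each is checked on fourteen types of group element. In Theorem~\ref{thm:psl} we replace this by a single product,
\[
\bigl(\chi(a)-\chi(d)\bigr)\bigl(\chi(c)-\chi(b)\bigr),
\]
where $\chi$ is the quadratic character and $a,b,c,d$ are the coefficients of the group element. The expanded form shows that this function has degree one, and the factored form shows its values. This factorization is the main new point of the paper. We also prove that the set contains no star; in~\cite{DMP} it is stated to be non-canonical without a separate argument.

Section~\ref{sec:tools} contains the few tools we need. In Section~\ref{sec:frob} we recover the description in~\cite{DMP} of the CL sets of Frobenius groups, which takes care of the affine groups of dimension one. The two main theorems are proved in Sections~\ref{sec:affine} and~\ref{sec:psl}, and each depends only on Section~\ref{sec:tools}. Subsection~\ref{sec:sublines} treats a further family from~\cite{DMP}, in $\psl(2,q^2)$. We do not revisit the results of~\cite{DMP} on lifting, alternating groups or CL subgroups.

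\section{Elementary tools}\label{sec:tools}

For $\varphi:\Omega\to\mathbb{R}$, points $x,y\in\Omega$ and subsets $A,B\subseteq\Omega$, the functions
\begin{equation}\label{eq:degone}
g\mapsto\varphi(g(x)),\qquad g\mapsto\varphi(g^{-1}(y)),\qquad g\mapsto|g(A)\cap B|
\end{equation}
have degree one. Indeed, they equal $\sum_b\varphi(b)\ch_{x,b}$, $\sum_a\varphi(a)\ch_{a,y}$ and $\sum_{a\in A,\,b\in B}\ch_{a,b}$.

As in~\cite{DMP}, the main examples arise by switching. We use only its most basic form.

\begin{lemma}\label{lem:switch}
Let $L$ be a CL set, and let $X\subseteq L$ and $Y\subseteq G\setminus L$ have equal size. If $\ch_X-\ch_Y$ has degree one, then $(L\setminus X)\cup Y$ is a CL set with the same parameter as $L$.
\end{lemma}
\begin{proof}
This set has size $|L|$ and indicator function $\ch_L-(\ch_X-\ch_Y)$.
\end{proof}

\begin{remark}\label{rem:disjoint}
If $G$ is 2-transitive, then $G_{a\to b}$ meets $G_{a'\to b'}$ whenever $a\neq a'$ and $b\neq b'$. So, as observed in~\cite{DMP}, pairwise disjoint stars $G_{a\to b}$ all have the same $a$ or all have the same $b$.
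\end{remark}

\section{CL sets in Frobenius groups}\label{sec:frob}

Let $G$ be a Frobenius group, so that only the identity fixes two points. By Frobenius' theorem~\cite[Chapter 7]{Isaacs}, the identity and the fixed-point-free elements form a regular normal subgroup $K$. In $\agl(1,r)$, the only case used later, $K$ is simply the group of translations.

\begin{thm}[{\cite[Section 3]{DMP}}]\label{thm:frob}
A set $C\subseteq G$ is a CL set if and only if it meets every coset of $K$ in the same number $x$ of elements. Its parameter is then $x$.
\end{thm}
\begin{proof}
A star meets each coset exactly once. So a degree one function has the same sum on every coset, and the condition is necessary.

Let $h,h'$ lie in one coset. An element outside this coset agrees with each of $h,h'$ at exactly one point, while distinct elements of the coset agree nowhere. Hence
\[
\sum_{a\in\Omega}\bigl(\ch_{a,h(a)}-\ch_{a,h'(a)}\bigr)=|\Omega|\,\bigl(\ch_{\{h\}}-\ch_{\{h'\}}\bigr).
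\]
By Lemma~\ref{lem:switch}, we may therefore move the elements of a CL set within their cosets. Starting from a disjoint union of $x$ stars, we reach every set with $x$ elements in each coset.
\end{proof}

\section{CL sets in 2-transitive groups of affine type}\label{sec:affine}

Let $V=\F_q^n$ with $n\geq2$, let $G_0\leq\mathrm{GL}(V)$ be transitive on $V\setminus\{0\}$, and let $G=V\rtimes G_0$ act on $V$. Fix a linear hyperplane $W$ and a coset $W'\neq W$ of it. Put
\[
L=\{g : g(0)\in W\},\qquad X=\{g : g(W)=W\},\qquad Y=\{g : g(W)=W'\}.
\]
The sets $X$ and $Y$ are called $H$ and $kH$ in~\cite{DMP}.

\begin{thm}[{\cite[Theorem 5.1]{DMP}}]\label{thm:affine}
The set $M=(L\setminus X)\cup Y$ is a CL set of parameter $q^{n-1}$. If $|V|>4$, then $M$ contains no star, and so is non-canonical.
\end{thm}
\begin{proof}
The set $L$ is a disjoint union of $q^{n-1}$ stars. It contains the subgroup $X$ and is disjoint from $Y$, which is a coset of $X$. An affine hyperplane other than $W$ and $W'$ either misses both or meets both in $q^{n-2}$ points. Thus
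\[
|g(W)\cap W|-|g(W)\cap W'|=|W|\,\bigl(\ch_X(g)-\ch_Y(g)\bigr),
\]
and the first claim follows from \eqref{eq:degone} and Lemma~\ref{lem:switch}.

A star $T=G_{x\to y}$ consists of the maps $g_h:z\mapsto y+h(z-x)$ with $h\in G_0$. If $x=0$ and $y\in W$, then the translation in $T$ lies in $X$, so $T\not\subseteq M$. For every other star we use two bounds.
\begin{enumerate}
\item If $g_h\in L$, then $h(x)\in y+W$. This never happens for $x=0$. For $x\neq0$, transitivity of $G_0$ shows that it happens for a proportion at most $|W|/(|V|-1)$ of all $h$.
\item If $g_h\in Y$, then $h(W)=W$. This happens for a proportion $1/m$ of all $h$, where $m$ is the number of images of $W$ under $G_0$. These images cover $V$, so $m(|W|-1)\geq|V|-1$. The inequality is strict for $n>2$, since then any two of them share a non-zero vector.
\end{enumerate}
As $M\subseteq L\cup Y$, we get
\[
\frac{|T\cap M|}{|T|}\leq\frac{|W|}{|V|-1}+\frac1m\leq\frac{2|W|-1}{q|W|-1}\leq1.
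\]
The second inequality is strict if $n>2$, and the third if $q>2$. Hence $T\not\subseteq M$ when $|V|>4$.
\end{proof}

\begin{remark}
The hypothesis $|V|>4$ is absent from~\cite{DMP}, but it cannot be dropped. If $|V|=4$ and $W=\{0,w\}$, then $M=\{g : g(w)\in W'\}$, which is canonical. Likewise, the three exceptions in the next result are forced by the theorem of~\cite{EFP} quoted in the introduction.
\end{remark}

\begin{cor}
Apart from $\sym(2)$, $\sym(3)$ and $\sym(4)$, every 2-transitive group of affine type has a non-canonical CL set of parameter greater than one.
\end{cor}
\begin{proof}
Such a group is $\F_p^n\rtimes G_0$, with $p$ prime and $G_0\leq\mathrm{GL}(n,p)$ transitive on the non-zero vectors~\cite[Theorem 4.7A]{DM}. Theorem~\ref{thm:affine} applies unless $n=1$ or $p^n=4$. This leaves $\agl(1,r)$, where $r\geq5$ is prime or $r=4$. By Theorem~\ref{thm:frob}, this group has $\binom r2^{r-1}$ CL sets of parameter $2$. By Remark~\ref{rem:disjoint}, at most $2r\binom r2$ of them are canonical, which is a smaller number.
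\end{proof}

\section{CL sets in $\psl(2,q)$}\label{sec:psl}

Let $q$ be an odd prime power, and let $G=\psl(2,q)$ act 2-transitively on $\F_q\cup\{\infty\}$. Write $S$ for the set of non-zero squares and $N$ for the set of non-squares. With the convention $-\infty=\infty$, put
\begin{align*}
L&=\{g : g(0)\in S\},\\
X&=\{g : g(0)\in S,\ -g(\infty)\in S,\ g(0)-g(\infty)\in N\},\\
Y&=\{g : g(0)\in N,\ -g(\infty)\in N,\ g(0)-g(\infty)\in S\}.
\end{align*}
Recall that $-1\in S$ exactly when $q\equiv1\pmod4$. So, in the notation of~\cite{DMP}, the pair $(X,Y)$ is $(A_\Lambda,A_{-\Lambda})$ for $q\equiv1\pmod4$ and $(A_\Pi,A_{-\Pi})$ for $q\equiv3\pmod4$.

\begin{thm}[{cf.\ \cite[Theorem 7.3]{DMP}}]\label{thm:psl}
The set $\tilde L=(L\setminus X)\cup Y$ is a CL set of parameter $(q-1)/2$. It contains no star, and so is non-canonical.
\end{thm}
\begin{proof}
Let $\chi$ be $1$ on $S$, $-1$ on $N$ and $0$ on $\{0,\infty\}$. Then $\chi(u/v)=\chi(u)\chi(v)$ for all $u,v\in\F_q$ that are not both zero. Write $g\in G$ as
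\[
g(z)=\frac{az+b}{d-cz},\qquad ad+bc=1.
\]
We have $g(0)=b/d$, $-g(\infty)=a/c$, $-g^{-1}(0)=b/a$ and $g^{-1}(\infty)=d/c$. Therefore
\begin{align*}
f(g)&:=\bigl(\chi(a)-\chi(d)\bigr)\bigl(\chi(c)-\chi(b)\bigr)\\
&\phantom{:}=\chi(g(0))+\chi(-g(\infty))-\chi(-g^{-1}(0))-\chi(g^{-1}(\infty)),
\end{align*}
and $f$ has degree one by \eqref{eq:degone}.

If $ad$ or $bc$ lies in $S$, then one factor of $f(g)$ vanishes. This includes the case $abcd=0$, because $ad+bc=1$. Otherwise $ad,bc\in N$, and $f(g)=4\chi(b)\chi(d)=4\chi(g(0))$. Now $abcd\neq0$ means that $g(0),g(\infty)\notin\{0,\infty\}$, and in that case $g(0)-g(\infty)=1/(cd)$, so
\[
bc=\frac{g(0)}{g(0)-g(\infty)},\qquad ad=\frac{-g(\infty)}{g(0)-g(\infty)}.
\]
Thus $ad,bc\in N$ if and only if $g\in X\cup Y$, and we conclude that
\[
f=4(\ch_X-\ch_Y).
\]
For $\zeta\in N$, conjugation by $z\mapsto\zeta z$ exchanges $X$ and $Y$, so $|X|=|Y|$. Since $L$ is a disjoint union of $(q-1)/2$ stars, Lemma~\ref{lem:switch} gives the first claim.

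Given a star $G_{x\to y}$, pick $w\in\{0,\infty\}\setminus\{y\}$. We use 2-transitivity to choose an element $g$ of the star outside $\tilde L$. If $x\neq0$, take $g(0)=w$. If $x=0$ and $y\notin S$, take $g(\infty)=w$. In both cases $g\notin L\cup Y$. If $x=0$ and $y\in S$, take $g(\infty)=-u$, where $u\in S$ and $y+u\in N$; then $g\in X$. Such a $u$ exists, for otherwise scaling by squares shows that $S\cup\{0\}$ is closed under addition, although its size $(q+1)/2$ does not divide $q$.
\end{proof}

\begin{remark}
The four quantities $g^{\pm1}(0)$ and $g^{\pm1}(\infty)$ already occur in the identities of~\cite{DMP}. The factorization was suggested by the expression of Clauser, Horne, Shimony and Holt~\cite{CHSH}, namely $\beta\delta+\alpha\beta+\gamma\delta-\alpha\gamma$, which equals $\pm2$ for all signs $\alpha,\beta,\gamma,\delta$. If $abcd\neq0$ and these signs are $\chi(a),\chi(b),\chi(c),\chi(d)$, then it equals $2$ exactly when $g\in\tilde L$.
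\end{remark}

\subsection{CL sets from sublines in $\psl(2,q^2)$}\label{sec:sublines}

Now let $G=\psl(2,q^2)$, with $q$ odd. A \textsl{subline} is an image of $\F_q\cup\{\infty\}$ under $\pgl(2,q^2)$. Three points lie on a unique subline, and the sublines through $\infty$ are the lines of the affine plane $\F_{q^2}\cong\F_q^2$ with $\infty$ added. Every element of $\F_q$ is a square in $\F_{q^2}$, so the stabilizer $\pgl(2,q)$ of $\F_q\cup\{\infty\}$ lies in $G$. Hence $G$ has two orbits on sublines.

\begin{thm}[{\cite[Theorem 9.6 and Lemma 9.7]{DMP}}]
If $A$ and $B$ are sublines from different orbits, then $C=\{g : |g(A)\cap B|=2\}$ is a non-canonical CL set of parameter $(q+1)^2/2$.
\end{thm}
\begin{proof}
The distinct sublines $g(A)$ and $B$ share at most two points. If they share exactly one, move it to $\infty$ by an element of $G$. They become parallel lines, so a translation in $G$ maps one to the other, a contradiction. Hence $\ch_C=\frac12\sum_{a\in A,\,b\in B}\ch_{a,b}$, and summing over $G$ gives the parameter.

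On a star $G_{x\to y}$ with $(x,y)\notin A\times B$, each of these $\ch_{a,b}$ has average at most $1/q^2$. So $\ch_C$ has average at most $(q+1)^2/(2q^2)<1$ there, and the star is not contained in $C$. By Remark~\ref{rem:disjoint}, $C$ contains at most $q+1$ pairwise disjoint stars, which is less than its parameter.
\end{proof}

\section{Future research}

The proof of Theorem~\ref{thm:psl} needs the determinant $ad+bc$ to be a square, since this is what makes $f$ vanish when $abcd=0$. On $\pgl(2,q)$ the same function also takes the values $\pm2$, and it no longer describes a switch. Our argument therefore does not settle the following question from~\cite{DMP}.

\begin{question}
Is every CL set of $\pgl(2,q)$, acting on the projective line, canonical?
\end{question}

\end{document}
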